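\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\def\p{\mathfrak p}
\def\tk{\mathfrak t}
\def\so{\mathfrak{so}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\Oo{{\mathcal O}}
\def\W{{\mathcal W}}
\def\la{\lambda}
\def\om{\omega}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}
\def\ptr{{\rm ptr}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On unitary representations of $U'_q\kk$ in simply-laced types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study representations with self-adjoint generators, for $|q|=1$, of the analog $U'_q\kk$ of $U'_q\so_n$ attached to a simply-laced Dynkin diagram. Every irreducible $\kk$-module deforms to an irreducible unitary module along an explicit arc, roots of unity included. In types $D$ and $E$ we show that this arc is exact for all highest weights outside finitely many hyperplanes.
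\end{abstract}

\maketitle

The relations of the non-standard deformation $U'_q\so_n$ of \cite{GK} make sense for the Dynkin diagram $\Gamma$ of any simply-laced simple Lie algebra $\g$. They define a coideal subalgebra $U'_q\kk$ of $U_q\g$, where $\kk$ is the fixed algebra of a Chevalley involution \cite{L}. For subfactors and for braid representations in quantum computing (\cite{WF}, \cite{RW}) one needs $q$ on the unit circle and generators which act self-adjointly on a Hilbert space. Such representations are called {\it unitary}.

In \cite{W}, Wenzl proved a uniqueness theorem for unitary highest weight modules of $U'_q\so_n$ at roots of unity, and he raised the problem of treating other coideal algebras. For Drinfeld-Jimbo quantum groups, the existence of positive forms in the fundamental alcove underlies his construction of $C^*$ tensor categories \cite{WC}. For coideal algebras, the lack of such forms and the failure of semisimplicity at roots of unity are named as obstacles in \cite{WF}. In type $A$ one can resort to Gelfand-Tsetlin formulas. We know of no earlier general result on unitarity at $|q|=1$ in types $D$ and $E$. This paper proves a positivity theorem for all these algebras, together with a converse.

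Assume that $\Gamma$ has at least three vertices, and let $h$ be its Coxeter number. Let $\beta$ be the highest weight of the $\kk$-module $\g/\kk$. For a dominant integral weight $\mu$ of $\kk$, let $k/2$ be the largest eigenvalue of a generator on the corresponding module at $q=1$. This module has a deformation $L(\mu)$ which is rational in a root of $q$. We denote by $I(\mu)$ the set of all $t\in[0,\frac13)$ for which its specialization at $q=e^{\pi it}$ is irreducible and unitary. Modules with $k\leq 1$ are trivial or come from Clifford algebras, and they are unitary for all these $t$.

\begin{main} Let $k\geq 2$.

(a) In types $D$ and $E$, the set $I(\mu)$ contains $[0,\frac{1}{k+h-4})$. In type $A$ it contains $[0,\frac{1}{k+h-3})$.

(b) If $\Gamma$ contains $A_4$, then $I(\mu)\subset[0,\frac{1}{k-1})$.

(c) In types $D$ and $E$, if $\mu-\frac h2\beta$ is dominant, then $I(\mu)=[0,\frac{1}{k+h-4})$.
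\end{main}

For example, $\Gamma=E_8$ gives a deformation of $U\so_{16}$, with $k=\mu_1+\dots+\mu_8$. Every $L(\mu)$ is irreducible and unitary for $0\leq t<1/(k+26)$. If $\mu_7+\mu_8\geq 15$, this holds for no other $t<1/3$.

The proof uses neither explicit matrices nor a Cartan subalgebra of $U'_q\kk$. Section 1 fixes notation and collects the results we quote. In Section 2 we evaluate the central elements coming from the universal $K$-matrix, by playing two expressions for the same loop against each other. Section 3 combines this with a version of Jantzen's translation principle to prove irreducibility, also on and beyond the wall of the relevant alcove. Positivity follows by continuity in Section 4, where we also obtain unitary non-classical representations. In Section 5 we calculate how the signature jumps, and deduce (b) and (c). The last section says what remains open.

\section{Definitions and known results}

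\subsection{Definitions}
We write $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $\{m\}=q^m+q^{-m}$. The algebra $U'_q\kk$ has a generator $B_i$ for each vertex of $\Gamma$. Generators of non-adjacent vertices commute, while for adjacent vertices
\begin{equation}\label{rel}
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j.
\end{equation}
Let $\F=\C(v)$, where $q=v^d$ for a sufficiently divisible $d$. Let $\B$ and $U$ denote $U'_q\kk$ and $U_q\g$ over $\F$. By \cite{L} we can identify $\B$ with a subalgebra of $U$, where
\begin{equation}\label{coprod}
B_i=F_i+q^{-1}E_iK_i^{-1},\qquad \Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i.
\end{equation}
So $M\otimes V$ is a $\B$-module whenever $M$ is a $\B$-module and $V$ is a $U$-module. All $U$-modules will be finite-dimensional of type 1, and $V_\la$ is the simple one with highest weight $\la$.

For real $t$ let $\Oo_t\subset\F$ be the local ring at $v_t=e^{\pi it/d}$, with uniformizer $\varpi=i(v-v_t)/(v+v_t)$. Let $\B_t$ be the $\Oo_t$-subalgebra generated by the $B_i$. A {\it lattice} in a $\B$-module is a $\B_t$-stable $\Oo_t$-lattice, and a bar denotes reduction modulo $\varpi$. The composition factors of the reduction do not depend on the lattice. So it makes sense to say that a module is {\it irreducible at $t$}. In $V_\la$ we use the Weyl lattice.

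Conjugation on $\F$ is the antilinear automorphism with $v\mapsto v^{-1}$. It fixes $\varpi$. Along the unit circle $\varpi$ is real, and it changes sign at $v_t$.

\subsection{Roots and weights}
At $q=1$, $B_i$ becomes $b_i=e_i+f_i$. These elements generate the fixed algebra $\kk$ of the involution $\om$ exchanging $e_i$ and $f_i$. Write $\g=\kk\oplus\p$. Let $G$ be the simply connected group of $\g$, and $K=G^\om$. Then $\kk$ is semisimple, $\p$ is irreducible, and $K$ is connected with fundamental group of order 2. The cases are
$$\begin{array}{c|ccccc}
\Gamma & A_{n-1} & D_n & E_6 & E_7 & E_8\\ \hline
\kk & \so_n & \so_n\oplus\so_n & \mathfrak{sp}_8 & \mathfrak{sl}_8 & \so_{16}\\
\p & S^2_0\C^n & \C^n\otimes\C^n & \Lambda^4_0\C^8 & \Lambda^4\C^8 & \text{half-spin}\\
h & n & 2n-2 & 12 & 18 & 30
\end{array}$$
with $n\geq4$. The Dynkin labels of $\beta$ are at most 2 in type $A$, and at most 1 in types $D$ and $E$. In each simple factor of $\kk$ some label is nonzero.

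Let $\tk$ be a Cartan subalgebra of $\kk$. Its centralizer is a Cartan subalgebra of $\g$, which we use from now on, together with an $\om$-stable Borel subalgebra. Then $\om$ permutes the simple roots by $\sigma=-w_0$. We identify $\tk^*$ with the $\sigma$-fixed weights, so that restriction to $\tk$ is an orthogonal projection. Roots of $\g$ have squared length 2. Let $P$ and $Q$ be the images in $\tk^*$ of the weight and root lattices of $\g$; thus $P$ is the weight lattice of $K$. Let $\Phi^+_\kk$ and $\Phi^+_\p$ be the positive $\tk$-weights of $\kk$ and $\p$. We write $W,\rho$ for the Weyl group and the Weyl vector of $\g$, and $W_\kk,\rho_\kk$ for those of $\kk$.

Simple $\kk$-modules will mostly be labeled by their {\it parameters} $x=\mu+\rho_\kk$, with $L_x=L(\mu)$. We use the same symbols for their deformations. If $m_V(w)$ are the $\tk$-weight multiplicities of $V$, and $F$ is $W_\kk$-anti-invariant, the Brauer-Klimyk formula reads
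\begin{equation}\label{BK}
\sum_y\,[L_x\otimes V:L_y]\,F(y)=\sum_w m_V(w)F(x+w).
\end{equation}
Each $y$ which occurs has the form $x+w$. A $\tk$-weight of $V$ is called {\it extremal} if it has maximal length and multiplicity one.

\begin{lemma}\label{roots}
(a) The weight $\beta$ is a root of $\g$ lying in $\tk^*$. We have $k=2(\mu,\beta)$ and $2(x,\beta)=k+h-2$.

(b) Two parameters differ by an element of $P$ if and only if their values of $k$ have the same parity.

(c) In types $D$ and $E$, the highest root $\eta$ of a simple factor of $\kk$ is a root of $\g$ lying in $\tk^*$, and $(\eta,\beta)=1$.

(d) Each element of $P$ is an extremal weight of some $V_\la$. If $x,y$ are parameters and $y-x$ is an extremal weight of $V$, then $L_y$ occurs once in $L_x\otimes V$.
\end{lemma}

$Proof.$ The element $b_i$ is the semisimple member of an $\mathfrak{sl}_2$-triple in $\langle e_i,f_i\rangle$ whose nilpotent members $e,f$ lie in $\p$. After conjugating by $K$, it is a dominant element of $\tk$. Its eigenspaces satisfy $\g_2=\C e$ and $\dim\g_1=2h-4$. So $e$ is a root vector for $\g$ and a highest weight vector for $\kk$, and $b_i$ is the coroot of $\beta$. As ${\rm ad}\,e$ maps $\kk_{-1}$ isomorphically onto $\p_1$, we get $2(\rho_\kk,\beta)=\dim\kk_1=h-2$. This proves (a).

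On $P$ the value of $k$ is even, and $P$ has index 2 in the weight lattice of $\kk$. The Clifford module described below has $k=1$. This gives (b).

For (c), each factor has a simple root $\gamma$ on which $\beta$ has label 1. Since $\kk_2=0$, also $(\gamma,\beta)=1$, so $|\gamma|^2=2$. Hence $|\eta|^2=2$, which shows that $\eta$ is itself a root of $\g$, and $(\eta,\beta)=1$.

Finally, each element of $P$ is conjugate under $W^\sigma$ to the restriction of a dominant weight $\la$, and this restriction is extremal in $V_\la$. In the sum $\sum_{u\in W_\kk}\det(u)\,m_V(uy-x)$ only $u=1$ contributes, because $|uy-x|>|y-x|$ otherwise. $\Box$

\medskip
We call a parameter even or odd according to the parity of $k$. The even ones are those which occur in $\g$-modules.

\subsection{Known results}\label{known}

1. {\it Two small modules.} Besides the trivial module $B_i\mapsto0$, there is a Clifford module (see \cite{HKL} for $q=1$). Let $S$ carry an irreducible family of self-adjoint involutions $\gamma_i$ which anticommute for adjacent vertices and commute otherwise. Then $B_i=[1/2]\gamma_i$ satisfies (\ref{rel}). Both modules are irreducible and unitary for $|t|<1$.

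2. {\it Formal deformations.} Let $R=\C[[\hbar]]$ with $q=e^\hbar$; this is the completion of $\Oo_0$. At $q=1$ the relations present $U\kk$ by \cite{Be}. So the completion $\hat\B$ of $\B_0$ is a flat deformation of $U\kk$. By Whitehead's lemmas (see \cite{Ka}, Chapter XVIII), $\hat\B\cong U\kk[[\hbar]]$. Every finite-dimensional $\kk$-module then has a unique $R$-free deformation, and all homomorphisms lift. The coefficients of the trace of an element of $\hat\B$ on $L_x$ are anti-invariant polynomials in $x$.

3. {\it The $K$-matrix.} We use the universal $K$-matrix of \cite{BK} in the form given in \cite{Ko}; it builds on the intertwiner of Bao and Wang, see \cite{BW}. Let $V,V'$ be modules of $U\rtimes\langle\sigma\rangle$, with braiding $c$. There are invertible elements $\K_V\in\B\otimes\End(V)$, natural in $V$, which define $\B$-automorphisms $\K_{M,V}$ of $M\otimes V$ such that
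\begin{align}
\K_{M\otimes V,V'}&=(1\otimes c_{V',V})(\K_{M,V'}\otimes1)(1\otimes c_{V,V'}),\label{K1}\\
\K_{M,V\otimes V'}&=\K_{M\otimes V,V'}\,(\K_{M,V}\otimes1).\label{K2}
\end{align}
The two factors in (\ref{K2}) commute. The operator $\K$ is the product of $1\otimes\sigma$ and an element of a completion of $\B\otimes U$. So its even powers are defined, and natural, for all $U$-modules. By its explicit form, $\K$ maps $M\otimes V_\la$ to $M\otimes V_{\sigma\la}$, with
\begin{equation}\label{K3}
\K(m\otimes u)=\zeta\, m\otimes u'\quad\text{for all } m\in M.
\end{equation}
Here one of $u,u'$ spans the highest and the other the lowest weight space of the respective Weyl lattice, and $\zeta$ is a root of unity times a power of $v$. Inverting $c$ and $\K$ if necessary, we assume that the ribbon twist acts on $V_\la$ by $\theta_\la=q^{|\la+\rho|^2-|\rho|^2}$. We write $\ptr$ for the quantum trace over the last tensor factor. It maps $\End_\B(M\otimes V)$ to $\End_\B(M)$.

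4. {\it Twisted characters.} Let $g\in G\sigma$ satisfy ${\rm Ad}\,g=\om$. For $\sigma$-fixed $\la$, let $m^g_\la(w)$ be the trace of $g$ on the $w$-weight space of $V_\la$. Put
$$\chi_\la=\sum_w m^g_\la(w)e^w,\qquad
A=\prod_{\gamma\in\Phi^+_\kk}(e^{\gamma/2}-e^{-\gamma/2})\prod_{\gamma\in\Phi^+_\p}(e^{\gamma/2}+e^{-\gamma/2}).$$
By Jantzen's character formula \cite{J1}, the support of $A\chi_\la$ is $W^\sigma(\la+\rho)$. Let $\la_1,\dots,\la_r$ be the sums over the $\sigma$-orbits of fundamental weights. View $e^w$ as the function $\xi\mapsto e^{2\pi i(\xi,w)}$ on real weights. Then the zero set of $A$ is the hyperplane arrangement of an affine Weyl group. The functions $\chi_{\la_j}$ are invariant under this group, separate its orbits, and are local coordinates off the hyperplanes. This is the description of twisted conjugacy classes in a simply connected group, see \cite{M}, \cite{MW}.

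\section{Central characters}

In this section $e^w$ denotes the function $x\mapsto q^{2(x,w)}$, and $\chi_\la(x)$ and $A(x)$ are understood accordingly.

\subsection{Integrality}

\begin{lemma}\label{integral}
Let $V=V_\la$ with $\sigma\la=\la$, or $V=V_\la\oplus V_{\sigma\la}$. Suppose $[n]$ is a unit in $\Oo_t$ for $1\leq n\leq\max_\alpha(\la,\alpha)$, where $\alpha$ runs over the roots of $\g$. Then the matrix entries of $\K_V^{\pm1}$ in a basis of the Weyl lattice lie in $\B_t$.
\end{lemma}

$Proof.$ By assumption, the Weyl lattice $V_t$ is generated from its highest weight vectors by the $F_i$, without divided powers. For a weight vector $u$, (\ref{coprod}) shows that $B_i(m\otimes u)$ is $m\otimes F_iu$ plus terms whose second factors have higher weight. Hence the vectors $m\otimes u$, with $m\in\B_t$ and $u$ of highest weight, generate $\B_t\otimes V_t$ over $\B_t$. The same holds for lowest weights. The claim now follows from (\ref{K3}). $\Box$

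\medskip
The lemma applies to all $V$ at $t=0$. There is a map $g_V$ on the classical module which implements $\om$ and sends $u$ to $\zeta u'$. By the generation property just shown, $\K_V\equiv1\otimes g_V$ modulo $\hbar$. By (\ref{K2}), the $g_V$ come from an element $g\in G\sigma$ with ${\rm Ad}\,g=\om$. We use this $g$ from now on. As $g^2$ is central in $G$, we can fix an even $N$ with $g^N=1$.

\subsection{Eigenvalues of the $K$-matrix}
Here we work over $R$. The eigenvalues in Proposition \ref{eigen}(b) can also be extracted from the comparison with cyclotomic Knizhnik-Zamolodchikov equations in \cite{DNTY}. We give a direct argument.

\begin{lemma}\label{rigid}
Let $\Xi_V\in\End_\B(V)$ be natural in the $U$-module $V$ and congruent to 1 modulo $\hbar$. Suppose that
$$\Xi_{V\otimes V'}(a\otimes1)\Xi_{V\otimes V'}^{-1}=\Xi_Va\Xi_V^{-1}\otimes1\quad\text{for all } a\in\End_\B(V).$$
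Then $\Xi$ acts on every copy of $L_x$ by a scalar which depends only on $x$.
\end{lemma}

$Proof.$ Multiplying $\Xi$ by such scalars preserves the assumptions. So it suffices to show that if $\Xi=1+\hbar^nY$, the reduction $\bar Y$ acts by such scalars. By naturality, $\bar Y$ is a linear functional $\phi$ on $\C[G]$. It is invariant under conjugation by $K$.

Since homomorphisms lift, $\bar Y_{V\otimes V'}-\bar Y_V\otimes1$ commutes with $\End_\kk(V)\otimes1$. So it lies in the image of $U\kk\otimes\End(V')$. If $J$ is the ideal of $K$ in $\C[G]$, this says that $\phi(ab)=\phi(a)b(1)$ for $a\in J$ and $b\in\C[G]$. Thus $\phi|_J$ factors through the conormal space $\p^*$ of $K$ at 1. It vanishes, because $\p^K=0$. So $\phi$ is a conjugation invariant functional on $\C[K]$, as required. $\Box$

\begin{proposition}\label{eigen}
Let $x$ be even. For $a\in\End_\B(L_x\otimes V)$, let $a_y$ be the induced operator on $\Hom_\B(L_y,L_x\otimes V)$.

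(a) There are units $D(y)\in R$, independent of $x,V$ and $a$, such that $D(x)\,\ptr(a)=\sum_yD(y)\tr(a_y)$.

(b) The operator $(\K_{L_x,V})_y$ is $q^{|y|^2-|x|^2}$ times an operator of finite order which reduces to the action of $g$.
\end{proposition}

$Proof.$ The ordinary trace form on $\End_\B(V)$ is unimodular. So the quantum trace can be written there as $\tr_q(a)=\tr(\Xi_Va)$, for a unique $\Xi_V\in\End_\B(V)$. The family $\Xi$ is natural and congruent to 1. The element $a'=\Xi a\Xi^{-1}$ is characterized by $\tr_q(ab)=\tr_q(ba')$ for all $b$. On $V\otimes V'$ we have
$$\tr_q((a\otimes1)b)=\tr_q(a\,\ptr(b))=\tr_q(\ptr(b)\,a')=\tr_q(b(a'\otimes1)).$$
So Lemma \ref{rigid} applies, and (a) holds with $D(y)=\Xi(y)\dim L_y$.

By (\ref{K2}), the lemma also applies to $\K^N_{\mathbf 1,V}$. Write its eigenvalue on $L_x$ as $e^{Nf(x)}$, with $f(x)\in\hbar R$. By (\ref{K2}) again, $(\K^N_{L_x,V})_y=e^{N(f(y)-f(x))}$. It remains to show that $f_1(x)=f(x)-\hbar|x|^2$ is constant.

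Let $\la,\la'$ be dominant and $\sigma$-fixed. The module $L_{x+\la+\la'}$ occurs once in $L_x\otimes V_\la\otimes V_{\la'}$. This copy lies both in $L_{x+\la}\otimes V_{\la'}$ and in $L_x\otimes V_{\la+\la'}$. Evaluating (\ref{K1}) on it gives
$$f(x+\la+\la')-f(x+\la)=f(x+\la')-f(x)+2\hbar(\la,\la').$$
So $f_1$ is affine on each coset of the lattice $P_0$ of $\sigma$-fixed integral weights, which has finite index in $P$. Write $f_1(x)=\sum_\psi\psi(x-\rho_\kk)l_\psi(x)$, where $\psi$ runs over the characters of $P/P_0$ and each $l_\psi$ is affine.

Choose $V$ whose weights generate $P$, and let $d(x)$ be the dimension polynomial of $\kk$. The element $\log\K_V^N$ lies in $\hat\B\otimes\End(V)$. Taking its trace on $L_x\otimes V$, we see that
$$\sum_wm_V(w)\,d(x+w)\,(f_1(x+w)-f_1(x))$$
is, coefficientwise in $\hbar$, given by an anti-invariant polynomial for $x$ far from the walls. So the part belonging to any $\psi\neq1$ vanishes. Its leading term is $\sum_wm_V(w)(\psi(w)-1)\neq0$ times the leading term of $d\,l_\psi$. Hence $l_\psi=0$.

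What is left is $\sum_wm_V(w)d(x+w)(w,\xi)$, where $\xi$ is the gradient of $l_1$. Its degree is smaller than that of $d$, so it vanishes by anti-invariance. Its part of degree $\deg d-1$ is a nonzero multiple of $\partial_\xi d$. As $\kk$ is semisimple, $\xi=0$. $\Box$

\subsection{Evaluation of central elements}
For $\sigma$-fixed $\la$, the element $z_\la=\theta_\la^{-1}\ptr(\K_{V_\la})$ is central in $\B$, see \cite{Ko}.

\begin{theorem}\label{center}
Let $x$ be any parameter.

(a) The element $z_\la$ acts on $L_x$ by $\chi_\la(x)$.

(b) If $p_y$ is the projection onto the $L_y$-isotypic part of $L_x\otimes V$, then $\ptr(p_y)=[L_x\otimes V:L_y]\,A(y)/A(x)$.
\end{theorem}

$Proof.$ We start with even parameters. Extend $D$ to an anti-invariant function on $\rho_\kk+P$. Proposition \ref{eigen}(a) for $a=1$, together with (\ref{BK}), gives
$$\sum_wm_V(w)D(x+w)=\tr_V(q^{2\rho})\,D(x)\quad\text{for all } V.$$
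The corresponding ideal in the group algebra of $P$ over $\C((\hbar))$ defines the intersection of the maximal torus of $K$ with the $W$-orbit of $q^{2\rho}$. This orbit is free, so the intersection is reduced. Therefore $D=\sum_\xi c_\xi e^\xi$, where $\xi$ runs over $W\rho\cap\tk^*$.

Let $V=V_\la$. By naturality, $\K_{M,V\otimes V^*}$ fixes the image of $1\otimes{\rm coev}$. So (\ref{K2}) shows that $\K_{M\otimes V,V^*}$ and $\K_{M,V}^{-1}\otimes1$ agree on this image. Compose with the evaluation $V\otimes V^*\to\mathbf 1$ and insert (\ref{K1}). Each of the two braidings produces a factor $\theta_\la^{-1}$, whence $\ptr(\K_V^{-1})=\theta_\la^{-2}\ptr(\K_{V^*})$. Exchanging $V$ and $V^*$, we obtain
\begin{equation}\label{loop}
z_\la=\theta_\la^{-1}\ptr(\K_V)=\theta_\la\,\ptr(\K_{V^*}^{-1}).
\end{equation}

The trace of an operator of finite order does not depend on $\hbar$. So Proposition \ref{eigen}, and (\ref{BK}) applied to the eigenspaces of $g$, turn (\ref{loop}) into the two formulas
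$$z_\la(x)D(x)=\theta_\la^{\mp1}\sum_wm^g_\la(w)\,q^{2(x,w)\pm|w|^2}D(x\pm w).$$
Write $D\chi_\la=\sum_\nu a_\nu e^\nu$. As every $\xi$ has length $|\rho|$, these formulas become
$$z_\la(x)D(x)=\sum_\nu a_\nu\,q^{\pm(|\nu|^2-|\la+\rho|^2)}\,q^{2(x,\nu)}.$$
Both signs give the same function. Hence $a_\nu=0$ unless $|\nu|=|\la+\rho|$. It follows that $z_\la D=\chi_\la D$, which is (a).

Now take $\la=n\rho$. The weights of $V_\la$ have length at most $n|\rho|$, so $D\chi_\la$ is supported in $(n+1)W\rho$. The same is true for $A\chi_\la$. For large $n$, compare the terms near $(n+1)\rho$ in the identity $D\cdot(A\chi_\la)=A\cdot(D\chi_\la)$. This shows that $D$ is a constant multiple of $A$, and (b) follows.

Even parameters are Zariski dense, and (a) is coefficientwise a polynomial identity in $x$. So it holds for odd parameters too. The same applies to the identity
$$A(x)\,\ptr(\Delta(z))|_{L_x}=\sum_wm_V(w)A(x+w)z(x+w),$$
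where $z$ is central in $U\kk\subset\hat\B$. Choosing $z$ to act as $p_y$ gives (b) in general. $\Box$

\section{Irreducibility}

\subsection{Alcoves}
Let $t>0$ and $\ell=1/t$, which need not be an integer. Let $\W$ be the affine Weyl group generated by the reflections in the hyperplanes
$$(x,\gamma)\in\ell\Z\quad(\gamma\in\Phi^+_\kk),\qquad (x,\gamma)\in\ell(\tfrac12+\Z)\quad(\gamma\in\Phi^+_\p).$$
We have $\kk=[\p,\p]$. So the strictly $\kk$-dominant real weights with $(x,\beta)<\ell/2$ form an alcove $C$. The simple reflections of $\W$ are those of $W_\kk$ and
$$sx=x-\delta(x)\beta,\quad\text{where}\quad \delta(x)=(x,\beta)-\ell/2.$$
For a parameter, $2\delta(x)=k+h-2-\ell$.

Put $z_j=z_{\la_j}$. By Theorem \ref{center} and Section \ref{known}, all $z_j(x)-z_j(y)$ vanish at $t$ if and only if $y\in\W x$. Taking $t$ small shows that the $z_j$ separate all parameters over $\F$.

We can now define the deformation $L(\mu)=L_x$ over $\F$. Let $x_0$ be the parameter of the trivial module or of the Clifford module, whichever has the parity of $x$. Choose a simple $V$ with extremal weight $x-x_0$. Then $L_x$ is the joint eigenspace of the $z_j$ in $L_{x_0}\otimes V$ for the eigenvalues $z_j(x)$. It has lattices for $|t|<1$. Since spaces of homomorphisms commute with field extensions, all modules $L_x\otimes V$ decompose over $\F$ as they do classically.

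\begin{lemma}\label{blocks}
Let $\ell>h-2$, and let $M$ be a finite sum of modules $L_y$.

(a) The projection onto the summands with parameters in a given $\W$-orbit is the action of an element of $\B_t$.

(b) Let $y\in C$, and suppose that only $y$ and $sy$ occur from $\W y$. If $e$ is the projection onto the $L_y$-isotypic part, then $\varpi e$ is the action of an element of $\B_t$.
\end{lemma}

$Proof.$ The numbers $(\la_j,\alpha)$ are at most 2 in types $A$ and $D$, and at most 6 in type $E$. So they are at most $h-2$, and $z_j\in\B_t$ by Lemma \ref{integral}. A suitable linear combination of the $z_j$ separates, at $t$, the orbits which occur. Then (a) follows from the Chinese remainder theorem over $\Oo_t$.

For (b), view $\chi_{\la_j}$ as a function on real weights, as in Section \ref{known}. By its invariance, the value of $z_j(y)-z_j(sy)$ at $t'$ is
$$\chi_{\la_j}(t'y)-\chi_{\la_j}\big(t'y-\tfrac\ell2(t'-t)\beta\big).$$
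The $\chi_{\la_j}$ are local coordinates at $ty$. So for some $j$ this has a simple zero at $t'=t$. On the summands from $\W y$, the element $z_j-z_j(sy)$ then acts as a unit multiple of $\varpi e$. $\Box$

\medskip
We recall two standard facts about distances. Let $y\in C$ and $u\in\W$.

(D1) If $x$ is in the closure of $C$, then $|ux-y|>|x-y|$ unless $ux=x$.

(D2) If $x\in C$ and $|ux-y|\leq|sx-y|$, then $u=s$ or $u\in W_\kk$.

\noindent Both hold because reflection in a hyperplane which separates a point from $y$ brings that point closer to $y$. For (D2), this makes $|ux-y|$ strictly increasing in the Bruhat order, and $u\geq s$ whenever $u\notin W_\kk$.

\subsection{Translation}
The next proof adapts the translation principle (see \cite{J2}, II.7). We have no weight spaces at our disposal. Their role in the usual argument on the wall is taken over by Lemma \ref{blocks}(b).

\begin{theorem}\label{irred}
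Let $x$ be a parameter, and assume $x_0\in C$. That is, assume $\ell>h-2$ for even $x$ and $\ell>h-1$ for odd $x$. Then $L_x$ is irreducible at $t$ in each of the following cases:

(a) $\delta(x)\leq0$;

(b) $sx\in C$ and $\delta(x)\beta\notin Q$.
\end{theorem}

$Proof.$ Let $V$ be simple with extremal weight $x-x_0$. We first claim:

\smallskip
(i) the only constituent of $L_{x_0}\otimes V$ with parameter in $\W x$ is $L_x$;

(ii) the only constituents of $L_x\otimes V^*$ with parameter in $\W x_0$ are $L_{x_0}$ and, if $\delta(x)=0$, $L_{sx_0}$.
\smallskip

\noindent A parameter $y$ occurring in (i) satisfies $y\in x+Q$ and $|y-x_0|\leq|x-x_0|$. A parameter $y=ux_0$ occurring in (ii) satisfies $y\in x_0+Q$ and $|u^{-1}x-x_0|\leq|x-x_0|$. In case (a), both claims follow from (D1).

In case (b) we apply (D2) to $sx\in C$. For (i) it leaves $y=x$ or $y=sx$, and $sx\notin x+Q$. For (ii) it leaves $u=1$ or $u=su'$ with $u'\in W_\kk$. But $su'x_0=u'x_0-\delta(u'x_0)\beta$, where $u'x_0\in x_0+Q$ and $\delta(u'x_0)\in\delta(x)+\Z$. So $su'x_0\notin x_0+Q$. This proves (i) and (ii).

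Let $\Lambda_0$ be a lattice in $L_{x_0}$; its reduction is irreducible. From now on $V$ denotes the Weyl lattice and $V^*$ its dual. By (i) and Lemma \ref{blocks}(a), the projection $p$ onto $L_x$ preserves $\Lambda_0\otimes V$. Let $\Lambda$ be its image. Coevaluation and evaluation give $\B_t$-maps
$$\iota=(p\otimes1)(1\otimes{\rm coev}):\Lambda_0\to\Lambda\otimes V^*,\qquad
\pi=1\otimes{\rm ev}:\Lambda\otimes V^*\to\Lambda_0.$$
By Theorem \ref{center}(b), $\pi\iota=\ptr(p)=A(x)/A(x_0)$. This lies in $\Oo_t$. It is divisible by $\varpi$ if $\delta(x)=0$, since $A(x)$ has the factor $\{(x,\beta)\}$ and $A(x_0)$ is a unit.

The module $L_{x_0}$ occurs once in $L_x\otimes V^*$. So $\iota\pi$ is $A(x)/A(x_0)$ times the projection onto it. By (ii) and Lemma \ref{blocks}, $\iota\pi$ is therefore the action of an element of $\B_t$.

Let $X\neq0$ be a submodule of $\bar\Lambda$. The restriction of $\bar\pi$ to $X\otimes\bar V^*$ is adjoint to the inclusion $X\to\bar\Lambda_0\otimes\bar V$. So it is nonzero, and hence onto $\bar\Lambda_0$. As $\bar\iota\bar\pi$ preserves submodules, we get $\bar\iota(\bar\Lambda_0)\subset X\otimes\bar V^*$. By the definition of $\iota$, this means that the image of $\bar p$ lies in $X$. Thus $X=\bar\Lambda$. $\Box$

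\begin{corollary}\label{interval}
Let $k\geq2$. Then $L(\mu)$ is irreducible at every $t$ in the interval given in part (a) of the Main Theorem.
\end{corollary}

$Proof.$ This is clear for $t=0$. For the other $t$ we have $x_0\in C$, and we may assume $\delta=\delta(x)>0$.

In types $D$ and $E$ we have $\delta<1$. The labels of $x$ are at least 1 and those of $\beta$ at most 1, so $sx\in C$. By Lemma \ref{roots}(c), $\eta$ pairs integrally with $Q$, while $(\delta\beta,\eta)=\delta$. So $\delta\beta\notin Q$.

In type $A$ we have $\delta<1/2$ and the labels of $\beta$ are at most 2. We conclude in the same way, using $(\delta\beta,\beta)=2\delta$. $\Box$

\section{Unitary representations}

\subsection{Positivity}
A form is called invariant if all $B_i$ are self-adjoint for it.

\begin{lemma}\label{form}
(a) The module $L_x$ has a nondegenerate invariant Hermitian form over $\F$, unique up to a real scalar.

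(b) If $L_x$ is irreducible at $t$, then for any lattice some real multiple of this form is unimodular.
\end{lemma}

$Proof.$ The relations are preserved by reversing products and conjugating scalars. So the Hermitian dual $L_x^\dagger$ is a $\B$-module. The elements $\sqrt{-1}\,b_j$ generate a compact real form of $\kk$. Hence $L_x^\dagger$ and $L_x$ have isomorphic reductions at $t=0$. By uniqueness of formal deformations, they are isomorphic. The invariant sesquilinear forms thus form a line which is stable under Hermitian transposition, and (a) follows.

For (b), multiply the form by a power of $\varpi$ to make it integral with nonzero reduction. The radical of the reduction is a proper submodule, so it is zero. $Box$

\medskip
In the situation of (b), choose a basis of the lattice. The matrices of the $B_i$ and of the form are regular near $t$, and the signature is constant there. Also, an irreducible module is unitary exactly when its invariant form is definite. It follows that $I(\mu)$ is open in $[0,\frac13)$, and that unitarity is constant on any interval on which $L(\mu)$ is irreducible.

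At $t=0$ the module is unitary. So Corollary \ref{interval} {\it proves part (a) of the Main Theorem}.

\subsection{Roots of unity and non-classical representations}

\begin{corollary}\label{level}
Let $q=e^{\pi i/(n+h)}$ for an integer $n\geq0$. The modules $L(\mu)$ with $k\leq n$ specialize to pairwise non-equivalent irreducible unitary modules of their classical dimensions. The numbers $A(\mu+\rho_\kk)/A(\rho_\kk)$ are positive.
\end{corollary}

$Proof.$ These parameters lie in $C$. So they belong to different $\W$-orbits, and they are separated by the $z_j$. No factor of $A$ vanishes on $C$. $\Box$

\medskip
By Theorem \ref{center}(b), for even $k$ these positive numbers are the weights of the quantum trace on the algebras $\End_\B(V)$.

The non-classical representations of \cite{IK} and \cite{W} are those in which the generators have eigenvalues $\pm[m]_+$ with $m\in\frac12+\Z$, where $[m]_+=i\{m\}/(q-q^{-1})$. The familiar twist by a Clifford module produces unitary ones near $q=-1$.

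\begin{corollary}
Let $k$ be odd, $t\in I(\mu)$ and $q=e^{\pi it}$. The operators $\gamma_i\otimes B_i$ on $S\otimes\overline{L(\mu)}$ define a unitary non-classical representation of $U'_{-q}\kk$.
\end{corollary}

$Proof.$ The operators are self-adjoint. For adjacent vertices $\gamma_i\gamma_j\gamma_i=-\gamma_j$, which changes the sign of $[2]$ in (\ref{rel}). The eigenvalues are $\pm[m]$ with $m\in\frac12+\Z$, see Section \ref{ranktwo}. Up to sign, these are the values of $[m]_+$ at $-q$. $\Box$

\section{Necessary conditions}

\subsection{Restriction to $U'_q\so_3$}\label{ranktwo}
Two adjacent generators span a copy of $U'_q\so_3$. By uniqueness of formal deformations, $L(\mu)$ decomposes under it over $\F$ just as it does classically. In particular, $B_i$ is diagonalizable on $L(\mu)$, with the eigenvalues $[m]$ for $m=\frac k2,\frac k2-1,\dots,-\frac k2$.

For irrational $t$, the module of spin $j$ is irreducible. By \cite{W}, Section 3, the product of the two matrix entries of the second generator between the eigenvectors for $[m]$ and $[m-1]$ of the first is
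\begin{equation}\label{so3}
\frac{[j+m][j-m+1]}{\{m\}\{m-1\}},\qquad 1-j\leq m\leq j.
\end{equation}
In a unitary module these numbers are positive.

\begin{proposition}\label{upper}
Let $k\geq2$. Suppose that $\Gamma$ contains $A_4$, or that $\Gamma=D_4$ and $\mu-3\beta$ is dominant. Then $I(\mu)\subset[0,\frac1{k-1})$.
\end{proposition}

$Proof.$ We may assume $k\geq5$. The spins $\frac k2$, $\frac k2-1$ and $\frac k2-2$ all occur in $L(\mu)$. If $\Gamma\supset A_4$, this follows from the branching rules for $\so_5\supset\so_4\supset\so_3$. For $D_4$ it follows from the Clebsch-Gordan rule, as $\so_3$ is embedded diagonally in $\kk=\mathfrak{sl}_2^4$.

Let $t\in I(\mu)$ be irrational, and let $\epsilon_n$ be the sign of $[n][n+1]$. Multiplying the expressions (\ref{so3}) for the spins $j$ and $j-1$ gives $\epsilon_n=\epsilon_{2j-1-n}$ for $1\leq n\leq2j-2$. We use this for $j=\frac k2$ and for $j=\frac k2-1$, and obtain $\epsilon_{n+2}=\epsilon_n$ for $1\leq n\leq k-4$. Since $t<\frac13$, we have $\epsilon_1=\epsilon_2=1$. So $[n]>0$ for $1\leq n\leq k-1$, which means $t<1/(k-1)$. The claim follows because $I(\mu)$ is open. $\Box$

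\medskip
This {\it proves part (b) of the Main Theorem}.

\subsection{Jumps of the signature}
From now on $\Gamma$ has type $D$ or $E$. For a positive integer $m$ let $t_m=1/(k+h-2-2m)$. This is the point where $\delta(x)=m$.

\begin{proposition}\label{jump}
Suppose $\mu-m\beta$ is dominant and nonzero, and let $t=t_m$. Then there are a lattice $\Lambda$ in $L(\mu)$ and a normalization of the form such that the dual lattice $\Lambda^\#$ satisfies
$$\varpi\Lambda^\#\subset\Lambda\subset\Lambda^\#,\qquad \Lambda^\#/\Lambda\cong\overline{L(\mu-m\beta)}.$$
In particular, $L(\mu)$ is reducible at $t_m$.
\end{proposition}

$Proof.$ The assumption gives $k\geq4m+1$, so that $\ell\geq2m+h-1$. The parameter $x'=sx=x-m\beta$ lies in $C$. With $\eta$ as in Lemma \ref{roots}(c), the parameter $y=x'+m\eta$ has $\delta(y)=0$. By Theorem \ref{irred}, $L_{x'}$ and $L_y$ are irreducible at $t$. So $L_y$ has a lattice $\Lambda_y$ with a unimodular invariant form.

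Let $V$ be the Weyl lattice whose highest weight is $m$ times the highest root of $\g$. Since $2m+h-1\leq\ell$, its reduction is irreducible for the divided power form of $U$, see \cite{AP}. Consider the antilinear anti-automorphism of $U$ which fixes all $E_i$, $F_i$ and $K_i$. It fixes $B_i$ as well. The Hermitian dual of $V$ with respect to it has the negated weights, and so it is isomorphic to $V$ over $\F$. As in Lemma \ref{form}, $V$ carries a unimodular Hermitian form for which $B_i$ and $K_i$ are self-adjoint. By (\ref{coprod}), the product form on $\Lambda_y\otimes V$ is invariant and unimodular.

Both $x'-y=-m\eta$ and $x-y=m(\beta-\eta)$ are extremal weights of $V$. So $L_{x'}$ and $L_x$ occur once in $L_y\otimes V$. By (D1), no other parameter from $\W x$ occurs. Non-isomorphic constituents are orthogonal, since each is isomorphic to its own Hermitian dual. Hence Lemma \ref{blocks}(a) splits off from $\Lambda_y\otimes V$ a unimodular lattice $T$ in $L_{x'}\oplus L_x$.

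Let $e$ be the projection onto $L_{x'}$. By Lemma \ref{blocks}(b), $\varpi e$ preserves $T$. But $e$ does not, because $\ptr(e)=A(x')/A(y)$ has a pole at $t$. Put $\Lambda=T\cap L_x$ and $\Lambda'=T\cap L_{x'}$. As $T$ is unimodular, $\Lambda^\#=(1-e)T$, and
$$\Lambda^\#/\Lambda\ \cong\ T/(\Lambda\oplus\Lambda')\ \cong\ eT/\Lambda'.$$
This module is nonzero and is killed by $\varpi$. So it is a nonzero quotient of the irreducible module $eT/\varpi eT$, and is equal to it. Finally, $\dim L(\mu-m\beta)<\dim L(\mu)$ because $\beta$ is dominant. $\Box$

\medskip
In an orthogonal basis of $\Lambda$, exactly $\dim L(\mu-m\beta)$ of the norms have a simple zero at $t_m$, and the others are units. For $m=1$ the form is definite just before $t_1$, by part (a) of the Main Theorem. This gives the following result.

\begin{corollary}\label{endpoint}
Suppose $\mu-\beta$ is dominant and nonzero. Then $[0,t_1)$ is a connected component of $I(\mu)$. At the root of unity $q=e^{\pi it_1}$, the quotient of $\bar\Lambda$ by the radical of its form is a unitary module of dimension $\dim L(\mu)-\dim L(\mu-\beta)$.
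\end{corollary}

\subsection{The exact range}
It remains to exclude that the form becomes definite again.

\begin{theorem}
If $\mu-\frac h2\beta$ is dominant, then $I(\mu)=[0,t_1)$.
\end{theorem}

$Proof.$ By Proposition \ref{upper} and Corollary \ref{endpoint}, we only have to consider $t_1<t<1/(k-1)$. In this range $1<\delta(x)<(h-1)/2$. So $sx\in C$, and $x_0\in C$ because $k\geq2h$. If $\delta(x)$ is not an integer, pairing with $\eta$ shows $\delta(x)\beta\notin Q$, and $L(\mu)$ is irreducible by Theorem \ref{irred}(b). Otherwise $t=t_m$ with $2\leq m<h/2$, and Proposition \ref{jump} applies.

For $t<1/(k-1)$ the eigenvalues of $B_1$ stay distinct, because
$$[a]-[b]=[(a-b)/2]\,\{(a+b)/2\}.$$
So every lattice is the orthogonal sum of its intersections with the eigenspaces of $B_1$. Let $E$ be the sum of the eigenspaces for $[\frac k2]$ and $[\frac k2-2]$.

The eigenvalues of $B_1$ on $L(\mu-m\beta)$ are the $[a]$ with $|a|\leq\frac k2-2m$. At $t_1$, therefore, some norms in the second eigenspace change sign, and none in the first. So $E$ is indefinite just after $t_1$.

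At $t_m$ with $m\geq2$, the form of Proposition \ref{jump} is unimodular on $\Lambda\cap E$. At all other points of our range, the same holds by Lemma \ref{form}(b). So $E$ stays indefinite throughout the range. Thus $L(\mu)$ is either reducible or not unitary at each of its points. $\Box$

\medskip
This {\it proves part (c) of the Main Theorem}.

\section{Discussion of our results}

\subsection{Comparison with other approaches}
For $U'_q\so_n$, positivity can be tested on the matrices of \cite{GK} and \cite{IK}. We have included type $A$ only because it comes at no cost, and we do not claim that our bound is optimal there. The Verma modules of \cite{W} and the classifications in \cite{Wa} rest on explicit commuting elements with known spectra. Letzter has constructed Cartan subalgebras in all types \cite{LC}, but our argument does not need them.

Song and Zhang \cite{SZ} study these algebras at roots of unity of odd order, and relate their irreducible representations to twisted conjugacy classes via a Frobenius center. Our question is a different one: we follow a given module along the unit circle. The idea of deducing positivity from irreducibility along such a path is taken from \cite{WC}.

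\subsection{What remains open}
We have not classified all unitary representations. If $\mu-\frac h2\beta$ is not dominant, our results need not decide the range $1/(k+h-4)\leq t<1/(k-1)$, and further unitary points do occur. For instance, sending the three outer generators of $D_4$ to a single generator defines a map onto $U'_q\so_3$. By (\ref{so3}), the pull-back of the module of spin $k/2$ is unitary up to $t=1/(k-1)$. We also have not treated $t\geq\frac13$, or modules which do not arise from a deformation $L(\mu)$.

\subsection{Other symmetric pairs}
Sections 2 and 3 rely mainly on the $K$-matrix and on the semisimplicity of $\kk$. So we expect them to adapt to other non-Hermitian symmetric pairs. For Sections 4 and 5 one would first have to specify the appropriate $*$-structure.

\end{document}
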